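\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem*{assSA}{Assumption SA}
\newtheorem*{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wh}{\widehat}
\newcommand{\vs}{\varsigma}

\title{Efficient estimation of the volatility occupation measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of $\int_0^1g(\log\sigma_t^2)\,dt$ from high-frequency observations of an It\^o semimartingale with volatility $\sigma$, for test functions $g$ that range from smooth functions to indicators and Dirac masses. When the volatility has a nondegenerate Brownian component, we construct a single estimator, linear in $g$, whose error is bounded by an explicit Fourier norm of $g$. Under a mild condition on the decay of this norm, we prove a feasible central limit theorem. In one-factor stochastic volatility models with leverage, the error is asymptotically independent of the data. Hence no estimator has a better rate or a better constant, even if it uses the coefficients of the model. It follows that the parametric rate is attainable if and only if $g$ has a square-integrable derivative. We also obtain efficient confidence intervals for volatility occupation times and densities.
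\end{abstract}

\section{Introduction}

Asset prices observed at high frequency are usually described by an It\^o semimartingale
\begin{equation}\label{eq:X}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,
\end{equation}
where $W$ is a Brownian motion, $J$ collects the jumps and the spot variance $V=\sigma^2$ is latent. Many summaries of the variance path over a fixed interval, which we take to be $[0,1]$, are integrals against its occupation measure. With $Y=\log V$, they have the form
\begin{equation}\label{eq:F}
F(g)=\int_0^1g(Y_t)\,dt .
\end{equation}
Exponential functions give the integrated variance and quarticity. Functions with a kink give capped variance and tail expectations. An indicator gives the volatility occupation time, and a Dirac mass gives its density.

What is known about estimating $F(g)$ from $(X_{i/n})_{0\le i\le n}$ depends strongly on $g$. For $g$ of class $C^3$, Jacod and Rosenbaum \cite{JR} prove a central limit theorem with rate $n^{-1/2}$; see also \cite{LLX}. Their variance attains the efficiency bound of \cite{CDG} for a class of models driven by independent Brownian motions. For indicators, Li, Todorov and Tauchen \cite{LTT} obtain error bounds that are at best $n^{-1/4+\iota}$, with $\iota>0$ arbitrary. For a $1/2$-H\"older occupation density their bound is $n^{-1/20}$. They give no limit distribution for these estimators and leave the optimal rate open. Later work on irregular test functions \cite{LTT16,CTV,LZL,CLXY} concerns consistency, error bounds or long-span asymptotics.

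This paper determines the attainable accuracy for general $g$ when the volatility has a nondegenerate Brownian component. The answer is expressed by the norm
\begin{equation}\label{eq:norm}
\|g\|_n^2=\frac1{2\pi}\int_\R\frac{|(g')^\wedge(\xi)|^2}{n+\xi^4}\,d\xi ,
\end{equation}
where $f^\wedge$ is the Fourier transform of $f$. We construct one estimator whose error is $O_p(\|g\|_n)$ whenever this norm is finite. Under a mild decay condition, the error is asymptotically normal with an explicit random variance that can be estimated. In one-factor diffusion models, including the Heston model with leverage, we show that no estimator is asymptotically more concentrated around $F(g)$. One consequence is that the Jacod--Rosenbaum limit theorem extends from three continuous derivatives to one square-integrable derivative, and no further.

The procedure splits $g$ by frequency. The low frequencies are handled by the bias-corrected estimator of \cite{JR}. For the remaining ones, we estimate $Y_t$ by an exponential smoother of squared and signed returns, and apply to this estimate a Gaussian convolution of $g$. The estimated path is smoother than the true one, and the convolution restores exactly the missing variance. This removes the leading conditional bias at all frequencies at once, without any derivative of $g$. The ingredients of the smoother are classical. Exponential weights appear in \cite{FN,FL}, the use of signed returns in optimal filters and smoothers in \cite{NF,Nel}, and the truncation of jumps in \cite{Man}.

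Our problem can be compared with the approximation of $F(g)$ when $Y$ itself is observed on a grid. Rates and limit theorems for that problem are given in \cite{NO,Alt21,Alt23}, where Fourier norms also play a central role. Ivanovs and Podolskij \cite{IP} show that conditional means give optimal estimators of Brownian occupation and local times. We follow their view of optimality for a random target. Here, however, $Y$ is latent and is correlated with the noise through which it is observed, so its conditional law is not explicit. We identify that law asymptotically by an integration by parts and Stein's method. For another use of Stein's method in Bernstein--von Mises theorems, see \cite{Rosa}.

The paper is organized as follows. Section~\ref{sec:setup} states the assumptions. Section~\ref{sec:est} defines the estimator and bounds its error. Section~\ref{sec:lim} gives the central limit theorem and the efficiency bound. Section~\ref{sec:app} treats the parametric rate, occupation times and occupation densities. Section~\ref{sec:concl} concludes, and the proofs are in Section~\ref{sec:pf}.

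\section{Setup and assumptions}\label{sec:setup}

On a filtered space $(\Omega,\F,(\F_t),\PP)$, let $B$ be a $d$-dimensional Brownian motion with first component $W$, and let $\mu$ be a Poisson measure with intensity $dt\otimes\Pi(dz)$. The process $X$ is given by \eqref{eq:X} with $\sigma=e^{Y/2}$ and $J_t=\int_0^t\!\int j^X\,d\mu$, and
\begin{equation}\label{eq:Y}
\begin{aligned}
Y_t&=Y_0+\int_0^ta_s\,ds+\int_0^t\eta_s\cdot dB_s+\int_0^t\!\!\int j^Y\,d\mu,\\
\eta_t&=\eta_0+\int_0^ta'_s\,ds+\int_0^t\theta_s\,dB_s+\int_0^t\!\!\int j^\eta\,d\mu .
\end{aligned}
\end{equation}
The jump sizes $j^X,j^Y,j^\eta$ are predictable functions of $(t,z)$. Let $\alpha_t$ be the first component of $\eta_t$, which measures leverage, and let $\eta_t^\perp$ be $\eta_t$ with this component set to zero. We put
\[
\gamma_t=|\eta_t^\perp|,\qquad c_t=\alpha_t^2+\gamma_t^2,\qquad p_t=(\alpha_t,\gamma_t).
\]

\begin{ass}\label{A}
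(i) The process $a'$ is locally bounded, and $b$, $a$, $\theta$ are It\^o semimartingales with locally bounded characteristics, in the sense of Assumption (H-2) of \cite{JR}.
(ii) There are $r\in(0,1)$, stopping times $\tau_m\uparrow\infty$ and functions $\Gamma_m$ with $\int\Gamma_m^r\,d\Pi<\infty$ such that $(|j^X|+|j^Y|+|j^\eta|)(t,z)\wedge1\le\Gamma_m(z)$ for $t\le\tau_m$.
(iii) Neither $\gamma_t$ nor $\gamma_{t-}$ vanishes.
\end{ass}

Assumption~\ref{A} allows for leverage, stochastic volatility of volatility and jumps of infinite activity in price and volatility. It asks more of the volatility than \cite{JR,LTT} do. In particular, (iii) requires a Brownian component that is not perfectly correlated with the price. This is what makes the occupation measure regular.

We next describe the test functions. Let $\mathcal G$ be the space of real tempered distributions $g$ for which $(g')^\wedge$ is a function and \eqref{eq:norm} is finite. We write $\varphi_\varepsilon$ for the $N(0,\varepsilon^2)$ density and $\Op(m)$ for the Fourier multiplier with symbol $m(\xi)$. For $g\in\mathcal G$, we define $F(g)$ as the limit in probability of $F(g*\varphi_\varepsilon)$ as $\varepsilon\downarrow0$. By Lemma~\ref{lem:occ} below, the limit exists and agrees with \eqref{eq:F} for ordinary functions. Since the path of $Y$ is bounded, a test function that grows at infinity can be multiplied by a smooth cutoff.

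We allow a sequence $g_n\in\mathcal G$ with $\|g_n\|_n>0$. The limit theorems, but not the error bound, need the following condition.

\begin{ass}\label{B}
$\|g_n\|_{n(\log n)^4}=o(\|g_n\|_n)$.
\end{ass}

\begin{example}
For a fixed $g$, Assumption~\ref{B} holds whenever $\|g\|_n$ is regularly varying with negative index. This covers the following cases, with a smooth cutoff where needed.
\begin{center}
\begin{tabular}{ll}
\hline
Test function & Order of $\|g\|_n$\\
\hline
$g'\in L^2$ & $n^{-1/2}$\\
$(y-y_0)_+^{1/2}$ & $(\log n/n)^{1/2}$\\
$(y-y_0)_+^{q}$, $-1<q<1/2$ (a step if $q=0$) & $n^{-(3+2q)/8}$\\
Dirac mass & $n^{-1/8}$\\
\hline
\end{tabular}
\end{center}
\end{example}

The efficiency bound is proved in the following models, which satisfy Assumption~\ref{A}.

\begin{ass}\label{C}
The values $X_0,Y_0$ are nonrandom, and $(X,Y)$ is a nonexploding solution of
\[
dX_t=\bar b(Y_t)\,dt+e^{Y_t/2}\,dW_t,\qquad
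dY_t=\bar a(Y_t)\,dt+\bar\eta(Y_t)\,(\varrho\,dW_t+\bar\varrho\,dW^\perp_t).
\]
Here $W^\perp$ is the second component of $B$, the functions $\bar a,\bar b,\bar\eta$ are smooth, $\bar\eta>0$, $|\varrho|<1$ and $\bar\varrho=(1-\varrho^2)^{1/2}$.
\end{ass}

Examples are the Heston model under the Feller condition, the GARCH diffusion and the log-Ornstein--Uhlenbeck model.

\section{The estimator and its rate of convergence}\label{sec:est}

Let $I_i=((i-1)/n,i/n]$, and let $\Delta_i$ denote the increment over $I_i$. We fix $\varpi\in(1/(4-2r),1/2)$ and set
\[
x_i=\Delta_iX\,1_{\{|\Delta_iX|\le n^{-\varpi}\}},\quad
\ell=\frac{(\log n)^2}{\sqrt n},\quad N=\lceil e^{(\log n)^{1/3}}\rceil,\quad R=e^{(\log n)^{1/2}} .
\]
For a block of $M$ consecutive returns, its log realized variance is $\bar Y=\log\{n^{-1}\vee(n/M)\sum x_i^2\}$. Throughout, $n$ is large.

We first need a rough estimate of $p_t$. For $1\le k<N$, take the last $\lfloor n^{1/8}\rfloor$ disjoint pairs of adjacent blocks of $M=\lfloor n^{3/4}\rfloor$ returns that end before $k/N$. For each pair, let $d$ be $(n/M)^{1/2}$ times the increase of $\bar Y$ from the first block to the second, and let $\epsilon$ be the sign of the increment of $X$ over the pair. Averaging over the pairs, set
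\[
\wh\alpha=\sqrt\pi\,\operatorname{av}(d\epsilon),\qquad
\wh\gamma^2=n^{-1}\vee\Big\{\frac{3\pi}4(\operatorname{av}|d|)^2-\wh\alpha^2\Big\}.
\]
We put $\wh p_s=(\wh\alpha,\wh\gamma)$ for $s\in[k/N,(k+1)/N)$, and $\wh p_s=(0,1)$ for $s<1/N$.

With a parameter $p=(\alpha,\gamma)$ we associate
\[
\lambda=\gamma\sqrt{n/2},\qquad \vs^2=\frac{\gamma^2}{2\lambda},\qquad
G(x)=\frac\lambda2e^{-\lambda|x|},\qquad H(x)=-\frac{\operatorname{sign}x}2\,e^{-\lambda|x|},
\]
where both kernels are set to zero for $|x|>\ell/2$. For $s\in[0,1-2\ell]$, write $t=s+\ell$ and
\[
k_i=\int_{I_i}G(u-t)\,du,\qquad l_i=n\int_{I_i}H(u-t)\,du .
\]
Computing these weights at $\wh p_s$, we estimate $Y_t$ by
\begin{equation}\label{eq:Yhat}
\wh Y_s=\log\wh V_s+\wh\alpha_s\wh V_s^{-1/2}\sum_il_ix_i,\qquad
\wh V_s=n^{-1}\vee\sum_ik_i\,nx_i^2 .
\end{equation}
The second term of $\wh Y_s$ recovers the fluctuations of $Y$ that the returns reveal through leverage.

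Now write $g=g_0+g_1+g_2$. Here $g_1$ and $g_2$ are the parts of $g$ with frequencies in $R<|\xi|\le n^{1/4}\log n$ and $|\xi|>n^{1/4}\log n$, respectively. Divide the sample into consecutive blocks of sizes $M_j\in[n^{2/5},3n^{2/5}]$, with log realized variances $\bar Y_j$. The estimator is
\begin{equation}\label{eq:est}
\wh F_n(g)=\sum_j\frac{M_j}n\Big\{g_0(\bar Y_j)-\frac{(g_0''-g_0')(\bar Y_j)}{M_j}\Big\}
+\int_0^{1-2\ell}(g_1*\varphi_{\wh\vs_s})(\wh Y_s)\,ds ,
\end{equation}
where $\wh\vs_s$ is $\vs$ evaluated at $\wh p_s$. None of the tuning parameters depends on $g$.

To describe the variance, let $c=\alpha^2+\gamma^2$ and
\[
\omega_p(u)=\frac1u\int_0^\infty e^{-uxc/\gamma^2}\{1-\exp(-ue^{-x})\}\,dx,\qquad \omega_p(0)=1 .
\]
We define
\begin{equation}\label{eq:Sigma}
\nu_g(y,p)=\frac2n\Big[\Op\big(\omega_p(\vs^2\xi^2)^{1/2}\big)g'\Big](y)^2,\qquad
\Sigma_n(g)=\int_0^1\nu_g(Y_t,p_t)\,dt,
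\end{equation}
and estimate $\Sigma_n(g)$ by
\[
\wh\Sigma_n(g)=\int_0^{1-2\ell}\{\nu_g(\cdot,\wh p_s)*\varphi_{1/R}\}(\wh Y_s)\,ds .
\]

\begin{theorem}\label{th:rate}
Suppose Assumption~\ref{A}. For every sequence $g_n\in\mathcal G$, we have:

\noindent{\rm(a)} $\wh F_n(g_n)-F(g_n)=O_p(\|g_n\|_n)$;

\noindent{\rm(b)} $\Sigma_n(g_n)=O_p(\|g_n\|_n^2)$ and $\wh\Sigma_n(g_n)-\Sigma_n(g_n)=o_p(\|g_n\|_n^2)$.
\end{theorem}

The weight in \eqref{eq:norm} reflects two sources of error. At frequencies below $n^{1/4}$, the error comes from the sampling noise in the squared returns. Above $n^{1/4}$ the data carry little information, but the oscillation of $Y$ makes the target itself small.

\section{Limit theory}\label{sec:lim}

\subsection{The central limit theorem}

We abbreviate $\mathcal E_n=\wh F_n(g_n)-F(g_n)$, $\Sigma_n=\Sigma_n(g_n)$ and $\wh\Sigma_n=\wh\Sigma_n(g_n)$. An event $E$ is called \emph{nondegenerate} if $\PP(E)>0$ and $\|g_n\|_n^2/\Sigma_n$ is bounded in probability on $E$. This excludes paths that avoid the region where $g_n$ varies.

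\begin{theorem}\label{th:clt}
Suppose Assumptions~\ref{A} and~\ref{B}. We have:

\noindent{\rm(a)} for every bounded random variable $\zeta$ and every $u\in\R$,
\[
\E\Big[\zeta\Big\{\exp\Big(\frac{iu\,\mathcal E_n}{\|g_n\|_n}\Big)-\exp\Big(-\frac{u^2\Sigma_n}{2\|g_n\|_n^2}\Big)\Big\}\Big]\to0;
\]
{\rm(b)} if $E$ is nondegenerate, then $\mathcal E_n/\wh\Sigma_n^{1/2}$ converges in law to $N(0,1)$ under $\PP(\cdot\mid E)$.
\end{theorem}

The confidence intervals given by (b) do not require knowledge of the regularity of $g$ or of the rate.

\subsection{The efficiency bound}

Let $\mathcal X_n=\sigma(X_{i/n}:0\le i\le n)$, and let $\Phi$ be the standard normal distribution function. An estimator is any $\mathcal X_n$-measurable variable. In particular, it may depend on the true coefficients of the model.

\begin{theorem}\label{th:eff}
Suppose Assumptions~\ref{B} and~\ref{C}, and let $E\in\sigma(X,Y)$ be nondegenerate. We have:

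\noindent{\rm(a)} for every $x\in\R$,
\[
\sup_{A\in\mathcal X_n}\big|\PP(\{\mathcal E_n\le x\Sigma_n^{1/2}\}\cap A\mid E)-\Phi(x)\,\PP(A\mid E)\big|\to0;
\]
{\rm(b)} for every sequence of estimators $\widetilde F_n$ and every $x>0$,
\[
\limsup_{n\to\infty}\PP\big(|\widetilde F_n-F(g_n)|\le x\Sigma_n^{1/2}\mid E\big)\le2\Phi(x)-1;
\]
{\rm(c)} if the $g_n'$ are supported in a fixed compact set, then a nondegenerate event in $\sigma(X,Y)$ exists, and hence no estimator has error $o_p(\|g_n\|_n)$.
\end{theorem}

Part (a) is a Bernstein--von Mises theorem: given the data, $F(g_n)$ is approximately $N(\wh F_n(g_n),\Sigma_n)$. The estimator $\wh F_n$ attains the bound in (b) for every $x$, although it does not use the model.

\begin{remark}
The bound holds in each model of Assumption~\ref{C} separately, so it is stronger than a minimax statement. It requires no regularity of the competing estimators.
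\end{remark}

\section{The parametric rate, occupation times and densities}\label{sec:app}

We first characterize the functionals that can be estimated at rate $n^{-1/2}$.

\begin{corollary}\label{cor:root}
{\rm(a)} Suppose Assumption~\ref{A} and $g'\in L^2$. Then $\sqrt n\{\wh F_n(g)-F(g)\}$ converges stably in law to a centered mixed normal variable with conditional variance $2\int_0^1g'(Y_t)^2\,dt$.

\noindent{\rm(b)} Suppose Assumption~\ref{C}, and let $g$ be a locally integrable function such that $g'$ has compact support. An estimator of $F(g)$ with error $O_p(n^{-1/2})$ exists if and only if $g'\in L^2$.
\end{corollary}

If $g(y)=f(e^y)$, the variance in (a) is $2\int_0^1V_t^2f'(V_t)^2\,dt$, as in \cite{JR}. Thus functionals such as $\int_0^1(V_t\wedge x)\,dt$ and $\int_0^1|V_t-x|\,dt$ can be estimated as well as smooth ones. Theorem~\ref{th:eff} shows that this variance remains efficient in the presence of leverage.

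We next turn to the two quantities studied in \cite{LTT}. Fix $x>0$ and $y_0=\log x$. Let $g^{[0]}=1_{(-\infty,y_0]}$, and let $g^{[1]}$ be the Dirac mass at $y_0$. Then $F(g^{[0]})$ is the occupation time of $V$ below $x$, and $F(g^{[1]})/x$ is its occupation density at $x$.

\begin{corollary}\label{cor:occ}
Suppose Assumption~\ref{A}. For $k=0,1$, the variables $n^{(3-2k)/8}\{\wh F_n(g^{[k]})-F(g^{[k]})\}$ converge stably in law to a centered mixed normal variable with conditional variance
\[
\lim_{\varepsilon\downarrow0}\int_0^1C_k(p_t)\,\varphi_\varepsilon(Y_t-y_0)\,dt,\qquad
C_k(p)=\frac2\pi\Big(\frac{\sqrt2}\gamma\Big)^{k+1/2}\int_0^\infty z^{2k}\omega_p(z^2)\,dz ,
\]
where the limit is in probability. If the event $\{F(g^{[1]})>0\}$ has positive probability, it is nondegenerate. Under Assumption~\ref{C}, both estimators are then efficient on this event in the sense of Theorem~\ref{th:eff}.
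\end{corollary}

\section{Conclusion}\label{sec:concl}

We have constructed an estimator of the volatility occupation measure that adapts to the test function, and we have shown that it attains the exact efficiency bound for smooth and singular functionals alike. The upper bounds allow for general semimartingale dynamics with summable jumps. The lower bound is proved for one-factor diffusions, and we do not treat microstructure noise or rough volatility. The sequences $\ell$, $N$ and $R$ were chosen for the asymptotic analysis, and their calibration in finite samples remains to be studied.

\section{Proofs}\label{sec:pf}

We write $K$ for large constants and $\kappa$ for small positive constants. They may change from line to line, but they do not depend on $n$ or $g_n$. We set
\[
\delta=n^{-1/4},\qquad i^-=(i-1)/n,\qquad Z_i=n(\Delta_iW)^2,\qquad \vartheta_t=(a_t,\eta_t,\theta_t).
\]
The notation $x\lesssim x'$ means $|x|\le K(\log n)^Kx'$. For any $K$ and $\kappa$, we have $(\log n)^K=o(N^\kappa)$, $N^K=o(R^\kappa)$ and $R^K=o(n^\kappa)$. Cutting the kernels at $\ell/2$ causes errors that are smaller than any power of $n$, and we omit these.

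By the usual localization \cite[Section 4.4.1]{JP}, in which we stop the coefficients and let $Y$ continue, we may assume the following.

\begin{assSA}
Assumption~\ref{A} holds. The variables $Y_0$, $b$, $\vartheta$, $a'$, $1/\gamma$ and the characteristics of $(b,a,\theta)$ are bounded. Moreover $|j^X|+|j^Y|+|j^\eta|\le\Gamma(z)$, where $\Gamma$ is bounded and $\int\Gamma^r\,d\Pi<\infty$.
\end{assSA}

The process $Y$ is not bounded, but $\sup_{u\le1}e^{|Y_{s+u}-Y_s|}$ has bounded conditional moments of all orders given $\F_s$. Suprema over $p$ or $\vartheta$ are taken over a compact neighborhood of their range on which $\gamma>0$.

\subsection{Preliminaries}

We use two analytic facts. First, the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^2$, and $|f(y+z)-f(y)|\le2|z|\,\mathcal Mf'(y)$.

Second, we can \emph{separate variables}. Suppose that $m(\xi,\vartheta)$ is smooth in a parameter $\vartheta$. Multiplying by a cutoff and expanding in a Fourier series in $\vartheta$, we get
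\[
m(\xi,\vartheta)=\sum_km_k(\xi)e^{ik\cdot\vartheta/K},\qquad
|m_k(\xi)|\le K_q(1+|k|)^{-q}\max_{|\beta|\le q}\sup_\vartheta|\partial_\vartheta^\beta m(\xi,\vartheta)| .
\]
A fixed large $q$ suffices in all applications.

The function $\omega_p$ is smooth and positive on $[0,\infty)$. As $u\to\infty$, it differs from $\gamma^2/(cu^2)$ by a term that is exponentially small together with its derivatives. So $n^{-1}\omega_p(\vs^2\xi^2)\asymp(n+\xi^4)^{-1}$, and its derivatives in $p$ obey the same upper bound. Separation of variables and Plancherel's identity give
\begin{equation}\label{eq:nu}
\int_\R\sup_p|\partial_p^\beta\nu_g(y,p)|\,dy\le K_\beta\|g\|_n^2 .
\end{equation}

The first lemma expresses the averaging effect of the Brownian component of $Y$. It rests on the classical use of It\^o's formula to rewrite an additive functional as a martingale.

\begin{lemma}\label{lem:occ}
{\rm(a)} For a Borel function $f\ge0$, a stopping time $\tau$ and $x\le1$,
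\[
\E\Big[\int_\tau^{\tau+x}f(Y_t)\,dt\Bigm|\F_\tau\Big]\le K\sqrt x\,\|f\|_1 .
\]
{\rm(b)} Let $\Psi,\Psi'\in L^2$ have spectrum in $\{|\xi|\ge\rho\}$, with $\rho\ge1$. Let $I\subset[0,1]$ be an interval, and let $f$ have $C^2$ norm at most $C$; it may depend on a parameter known at the start of $I$. Then $\int_If(\vartheta_t)\Psi''(Y_t)\,dt$, defined by mollification, has $L^1$ norm at most $KC\|\Psi'\|_2$.

\noindent{\rm(c)} If, moreover, $f$ depends on $\vartheta$ only through $\eta$ and has $C^3$ norm at most $C$, this integral differs from $-2\int_If(\eta_t)c_t^{-1}\Psi'(Y_t)\,\eta_t\cdot dB_t$ by at most $KC\rho^{-(1-r)/2}\|\Psi'\|_2$ in $L^1$.

\noindent{\rm(d)} Suppose that the Fourier transform in $y$ of $\psi(y,p)$ is bounded by $C_1$, together with sufficiently many derivatives in $p$, and is bounded by $C_2$ on $[-\rho,\rho]$. Then, for $u\le1$,
\[
\E\Big|\int_0^u\psi(Y_t,p_t)\,dt\Big|\le K(\rho C_2+\rho^{-1/2}C_1).
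\]
\end{lemma}

\begin{proof}
(a) For continuous $f$, apply It\^o's formula to a convex function with second derivative $f$ and Lipschitz constant $\|f\|_1$. The increment, drift and jump terms have conditional mean at most $K\sqrt x\|f\|_1$, and $c$ is bounded below. The general case follows by a monotone class argument.

(b) Suppose first that $\Psi$ is smooth, and put $q_t=2f(\vartheta_t)/c_t$. It\^o's product formula gives
\begin{align*}
\int_If(\vartheta_t)\Psi''(Y_t)\,dt={}&\big[q\Psi(Y)\big]_I-\int_I\Psi(Y_-)\,dq-\sum_{t\in I}q_t\{\Psi(Y_t)-\Psi(Y_{t-})\}\\
&-\int_I\Psi'(Y)\{qa\,dt+d\langle q^c,Y^c\rangle\}-\int_Iq\,\Psi'(Y)\,\eta\cdot dB .
\end{align*}
Since $\|\Psi\|_\infty\le K\rho^{-1/2}\|\Psi'\|_2$, the first two terms are at most $KC\rho^{-1/2}\|\Psi'\|_2$ in $L^1$. A jump of $\Psi(Y)$ is at most
\[
2\min\{\|\Psi\|_\infty,\Gamma\,\mathcal M\Psi'(Y_-)\}\le2\|\Psi\|_\infty^{1-r}\,\Gamma^r\,\mathcal M\Psi'(Y_-)^r .
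\]
By (a), the third term is therefore at most $KC\rho^{-(1-r)/2}\|\Psi'\|_2$ in $L^1$. The last two are at most $KC\|\Psi'\|_2$, again by (a). These bounds show that the mollified integrals are Cauchy in $L^1$, which gives the general case.

(c) The fourth term is now of the form $\int_I\tilde f(\vartheta_t)\Psi'(Y_t)\,dt$, where $\tilde f$ has $C^2$ norm at most $KC$. By (b), it is at most $KC\|\Psi\|_2\le KC\rho^{-1}\|\Psi'\|_2$ in $L^1$.

(d) The part of $\psi$ with frequencies in $[-\rho,\rho]$ is bounded by $\rho C_2$. For the rest, separate variables and apply (b), noting that $\int_{|\xi|>\rho}\xi^{-2}d\xi=2/\rho$.
\end{proof}

By \eqref{eq:nu} and part (d) with $\rho=\varepsilon^{-1/2}$, we have for $\varepsilon\le1$
\begin{equation}\label{eq:moll}
\E\Big|\int_0^u\{\nu_g(\cdot,p_t)-\nu_g(\cdot,p_t)*\varphi_\varepsilon\}(Y_t)\,dt\Big|\le K\varepsilon^{1/4}\|g\|_n^2 .
\end{equation}

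Let $X^c=X-J$ and
\[
\Omega_n=\Big\{\sup_{t\le1}|Y_t|\le\log\log n,\ \max_i|\Delta_iX^c|\le n^{-\varpi}/2\Big\}.
\]
Then $\PP(\Omega_n)\to1$. We write $\zeta=O_s(x)$ if $\E[|\zeta|1_{\Omega_n}\mid\F_s]\lesssim x$. Such bounds need only be checked on $\{|Y_s|\le\log\log n\}$, where the conditional moments of $V^{\pm1}$ are $\lesssim1$. For a window starting at $s$, we set
\[
y=Y_s,\qquad S_u=\eta_s\cdot(B_u-B_s),\qquad Q_u=a_s(u-s)+\int_s^u\{\theta_s(B_v-B_s)\}\cdot dB_v .
\]

\begin{lemma}\label{lem:ret}
Let $u\ge n^{-3/5}$. Let $w_i\lesssim1$ be $\F_s$-measurable weights that vanish unless $I_i\subset[s,s+u]$. Then
\[
\frac1{nu}\sum_iw_i(nx_i^2-V_{i^-}Z_i)=O_s(\delta^2n^{-\kappa}),\qquad
\sum_iw_i(x_i-\Delta_iX^c)=O_s(un^{-\kappa}).
\]
\end{lemma}

\begin{proof}
Put $v=n^{-\varpi}$. On $\Omega_n$, distinguishing whether $|\Delta_iJ|\le v/2$ or not, we find
\[
|x_i-\Delta_iX^c|\le3(|\Delta_iJ|\wedge v),\qquad |x_i^2-(\Delta_iX^c)^2|\le2v(|\Delta_iJ|\wedge v).
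\]
Moreover $|\Delta_iJ|\wedge v\le\int_{I_i}\int(\Gamma\wedge v)\,d\mu$, whose conditional mean is at most $Kv^{1-r}/n$. This proves the second claim. It also shows that jumps contribute $O_s(v^{2-r})$ to the first, and $v^{2-r}\le\delta^2n^{-\kappa}$.

Let $\zeta_i=n(\Delta_iX^c)^2-V_{i^-}Z_i$. Since $b$ and $V$ are It\^o semimartingales, $\E[\zeta_i\mid\F_{i^-}]$ is of order $1/n$. For $q\ge2$, the $L^q$ norm of $\Delta_iX^c-\sigma_{i^-}\Delta_iW$ is of order $n^{-1/2-1/q}$. H\"older's inequality with exponents $8/3$ and $8$ shows that $\|\zeta_i\|_2$ is of order $n^{-3/8}$. The weighted average of the $\zeta_i$ is thus $O_s(n^{-1}+(nu)^{-1/2}n^{-3/8})=O_s(n^{-23/40})$.
\end{proof}

\begin{lemma}\label{lem:tune}
With probability tending to one, $|\wh p_{k/N}-p_{k/N}|\le1/N$ for all $1\le k<N$. If $\wh p$ is replaced by $p_{k/N}$ on each interval $[k/N,(k+1)/N)$ for which this fails, then for every $f\ge0$,
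\begin{equation}\label{eq:tune}
\E\int_0^1|\wh p_t-p_t|^2f(Y_t)\,dt\le KN^{-1/4}\|f\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Consider a pair of blocks starting at $s$, each of length $u\asymp n^{-1/4}$. We have $V_v/V_s=1+S_v+O_s(u)$ on the pair, and $|\bar Y|\le\log n$. By Lemma~\ref{lem:ret}, each $\bar Y-y$ is the average of $S$ over its block, up to $O_s(u)$. Hence $d=d^\circ+O_s(\sqrt u)$, where $d^\circ$ is conditionally $N(0,2c_s/3)$ and has covariance $\alpha_s\sqrt u$ with the increment of $W$ over the pair.

Let $\epsilon^\circ$ be the sign of this increment. The increment of $X/\sigma_s$ differs from it by $O_s(u)$, so $1_{\{\epsilon\ne\epsilon^\circ\}}=O_s(u^{1/4})$. The conditional means of $|d^\circ|$ and $d^\circ\epsilon^\circ$ are $\{4c_s/(3\pi)\}^{1/2}$ and $\alpha_s/\sqrt\pi$. Averaging over the pairs leaves a martingale error of order $n^{-1/16}$, and $\eta_s-\eta_{k/N}$ is of the same order in $L^2$. Markov's inequality and a union bound over $k$ give the first claim.

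For $k\ge1$, let $\tau$ be the first time after $k/N$ at which $|p_t-p_{k/N}|>N^{-1/8}$. The times before $\tau$ contribute at most $KN^{-1/4}\|f\|_1$ in total. The probability that $\tau<(k+1)/N$ is at most $KN^{-3/4}$, and by Lemma~\ref{lem:occ}(a) the rest of the interval then contributes at most $KN^{-1/2}\|f\|_1$. The interval $[0,1/N)$ obeys the latter bound too. Summing over $k$ gives \eqref{eq:tune}.
\end{proof}

From now on, we make the replacement of Lemma~\ref{lem:tune}. Then $\wh p_s$ is $\F_s$-measurable and stays in a compact subset of $\R\times(0,\infty)$.

\subsection{Proofs in Section~\ref{sec:est}}

Write $g=g_n$. By linearity, we may normalize $\|g\|_n=\delta^2$. Put $h=g_0+g_1$. Then
\begin{equation}\label{eq:bern}
\|h'\|_2\lesssim1,\qquad \|g_1\|_\infty\lesssim R^{-1/2},\qquad \|g_0^{(k)}\|_\infty\lesssim R^k\quad(k\ge1).
\end{equation}
Define an envelope $U=\mathcal MU_0$ by
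\[
U_0(y)=\sup_{z\in\R}\,(1+|z|/\delta)^{-1}\sum_{j=0}^1\sum_{k=1}^3\delta^{k-1}|g_j^{(k)}(y+z)| .
\]
The spectrum of $h$ lies in $|\xi|\lesssim1/\delta$. Bernstein's inequality and the maximal inequality give $\|U\|_2\lesssim1$ and $\|U\|_\infty\lesssim\delta^{-1/2}$. For $f\in\{g_0,g_1,h\}$, $1\le k\le3$ and all $z,z'$,
\begin{equation}\label{eq:env}
\begin{aligned}
|f^{(k)}(y+z)|&\le\delta^{1-k}(1+|z|/\delta)\,U(y),\\
|f(y+z)-f(y+z')|&\le2|z-z'|(1+|z'|/\delta)\,U(y).
\end{aligned}
\end{equation}
Up to a constant, the same bounds hold for $f*\varphi_\vs$. By Lemma~\ref{lem:occ}(a), $\E\int_0^1U(Y_s)^2ds\lesssim1$.

We call a variable \emph{negligible} if its $L^1$ norm on $\Omega_n$ is $\lesssim\delta^2N^{-\kappa}$. We also note that if $\zeta_s$ is $\F_{s+2\ell}$-measurable and $\E[\zeta_s\mid\F_s]=0$, then
\begin{equation}\label{eq:win}
\E\Big(\int\zeta_s\,ds\Big)^2\le4\ell\int\E\zeta_s^2\,ds .
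\end{equation}

For the window $[s,s+2\ell]$ with midpoint $t$, and a tuning parameter $p'=(\alpha',\gamma')$, let
\[
\wh S^0=\sum_ik_i(S_{i^-}+Z_i-1),\qquad \wh S=\wh S^0+\alpha'\sum_il_i\Delta_iW,
\]
and
\[
\Theta_s(f;p')=(f*\varphi_\vs)(y+\wh S)-f(y+S_t),
\]
where $k_i,l_i,\vs$ are computed at $p'$. The main term of the error is built from
\[
D_s(f)=\Theta_s(f;p_s)-\E[\Theta_s(f;p_s)\mid\F_s].
\]
Conditionally on $\F_s$, the $L^q$ norms of $\wh S$, $S_t$ and $\partial_{p'}\wh S$ are $\lesssim\delta$. By \eqref{eq:env}, those of $D_s(f)$ are $\lesssim\delta U(Y_s)$.

Since $\int_x^\infty G=1_{\{x<0\}}-H(x)$, the variable $\wh S$ is a discretization of
\begin{equation}\label{eq:Sc}
S_t-\int H(u-t)\,(\eta_s\cdot dB_u-\alpha'\,dW_u)+\sum_ik_i(Z_i-1).
\end{equation}
The Brownian integrands of the two variables differ by $\lesssim\delta^2$, except on one interval $I_i$. So the variables differ by $\lesssim\delta^2$ in $L^q$, and their variances differ by $\lesssim\delta^4$.

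\begin{lemma}\label{lem:mid}
The variable $\int_0^{1-2\ell}\{(g_1*\varphi_{\wh\vs_s})(\wh Y_s)-D_s(g_1)\}\,ds-F(g_1)$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{eq:bern}, we may replace $F(g_1)$ by $\int_0^{1-2\ell}g_1(Y_{s+\ell})\,ds$. In this proof, $p'=\wh p_s$ and $\hat g=g_1*\varphi_{\wh\vs_s}$.

\emph{Step 1.} We expand $Y_t$ and $\wh Y_s$ to second order. Let $\Gamma_s^*=\int_s^{s+2\ell}\!\int\Gamma\,d\mu$. The supremum over the window of $|\eta_u-\eta_s-\theta_s(B_u-B_s)|$ is $O_s(\delta^2)$. The Burkholder--Davis--Gundy inequality in $L^1$ then gives
\begin{equation}\label{eq:mil}
\sup_{s\le u\le s+2\ell}|Y_u-y-S_u-Q_u|\le\Gamma_s^*+O_s(\delta^3).
\end{equation}
The same inequality, Lemma~\ref{lem:ret} and $\sum l_i=0$ give
\begin{align*}
V_s^{-1}\sum k_i\,nx_i^2&=\sum k_iZ_i\,e^{Y_{i^-}-y}+O_s(\delta^2n^{-\kappa}),\\
\sigma_s^{-1}\sum l_ix_i&=\sum l_i\Delta_iW(1+S_{i^-}/2)+O_s(\delta^2n^{-\kappa}).
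\end{align*}
Define
\[
\wh Q=\sum k_i\{(Z_i-1)S_{i^-}+Z_i(Q_{i^-}+S_{i^-}^2/2)\}-\tfrac12(\wh S^0)^2+\tfrac{\alpha'}2\sum l_i\Delta_iW(S_{i^-}-\wh S^0).
\]
The conditional $L^q$ norms of $\wh Q$ and $Q_t$ are $\lesssim\delta^2$.

Let $A_s$ be the subset of $\Omega_n$ on which $\Gamma_s^*$ and the three remainders above are less than a small constant, and on which the Brownian polynomials above exceed their $L^2$ bounds by at most a factor $(\log n)^K$. By Markov's inequality and hypercontractivity, $\PP(\Omega_n\setminus A_s\mid\F_s)\lesssim\delta^2$. On $A_s$, Taylor expansion of \eqref{eq:Yhat} yields
\begin{equation}\label{eq:exp}
|\wh Y_s-y-\wh S-\wh Q|+|Y_t-y-S_t-Q_t|\lesssim\Gamma_s^*+e_s,\qquad e_s=O_s(\delta^2n^{-\kappa}).
\end{equation}

We substitute these expansions in $\hat g(\wh Y_s)-g_1(Y_t)$. By \eqref{eq:bern} and \eqref{eq:env}, the error is $\lesssim\min\{R^{-1/2},U(y)\Gamma_s^*\}+U(y)e_s$ on $A_s$, and $\lesssim R^{-1/2}$ off $A_s$. Bounding the minimum jump by jump, as in Lemma~\ref{lem:occ}, we see that the error is
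\[
O_s\big(\delta^2\{R^{-(1-r)/2}U(y)^r+n^{-\kappa}U(y)+R^{-1/2}\}\big).
\]
Its integral over $s$ is negligible. Since $\|g_1''\|_\infty\lesssim\delta^{-3/2}$, we can also linearize in $\wh Q$ and $Q_t$, at a cost $\lesssim\delta^{5/2}$. It remains to study the integral of
\[
\Theta_s(g_1;\wh p_s)+\Theta'_s,\qquad \Theta'_s=\hat g'(y+\wh S)\wh Q-g_1'(y+S_t)Q_t .
\]

\emph{Step 2.} We consider the conditionally centered parts. We have $\|\Theta'_s\|_2\lesssim\delta^{3/2}$. By \eqref{eq:env}, the conditional $L^2$ norm of $\Theta_s(g_1;\wh p_s)-\Theta_s(g_1;p_s)$ is $\lesssim\delta|\wh p_s-p_s|U(y)$. By \eqref{eq:win} and \eqref{eq:tune}, the centered parts therefore integrate to $\int D_s(g_1)\,ds$ plus a negligible term.

\emph{Step 3.} The conditional mean is $[\Op(m)g_1](Y_s)$, where
\[
m(\xi)=\E\big[e^{-\vs^2\xi^2/2}e^{i\xi\wh S}(1+i\xi\wh Q)-e^{i\xi S_t}(1+i\xi Q_t)\big]
\]
is computed with $\vartheta_s$ and $p'$ held fixed. Only $|\xi|\lesssim1/\delta$ matters. We use \eqref{eq:Sc}, the fact that $Z_i-1$ is uncorrelated with $B$, and the identities $\int_{-\infty}^0H=1/(2\lambda)$, $\int H^2=1/(4\lambda)$ and $\int G^2=\lambda/4$. They give, up to an error $\lesssim\delta^4$,
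\begin{equation}\label{eq:match}
\Var\wh S+\vs^2-\Var S_t=v:=\frac{3(\gamma'^2-\gamma_s^2)+(\alpha'-\alpha_s)(\alpha'+3\alpha_s)}{4\lambda}.
\end{equation}
This is the variance matching on which the estimator is based: $v=0$ when $p'=p_s$.

The variable $\wh S$ is a sum of $\lesssim\delta^{-2}$ independent centered terms, one for each $I_i$, with $L^q$ norms $\lesssim\delta^2$. Its third cumulant is $\sum(8k_i^3+6k_if_i^2/n)\lesssim\delta^4$, where $f_i$ is the coefficient of $\Delta_iW$. Expanding its characteristic function through this cumulant gives
\[
m=m_1+m_2+m_3,\qquad m_1=e^{-c_s\ell\xi^2/2}(e^{-v\xi^2/2}-1),\qquad m_3\lesssim\delta^3|\xi| .
\]
Here $m_2$ consists of the third-cumulant term and the terms in $\wh Q$ and $Q_t$. It is $\lesssim\delta^2|\xi|$, and so are its derivatives in $(\vartheta_s,p')$.

Apart from these parameters, $m_2$ depends on $s$ only through its position relative to the grid. Moving $s$ by less than $1/n$ changes $\wh S,S_t$ by $\lesssim\delta^2$ and $\wh Q,Q_t$ by $\lesssim\delta^3$ in $L^q$, and it changes the cumulant by $\lesssim\delta^6$. We can thus absorb this dependence in $m_3$.

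The contribution of $m_3$ is $\lesssim\delta^3\int|(g_1')^\wedge|\lesssim\delta^{5/2}$. For $m_2$, we separate the variables $(\vartheta_s,p')$ and apply Lemma~\ref{lem:occ}(b) on each of the $N$ intervals where $\wh p$ is constant. The relevant functions $\Psi$ have $\|\Psi'\|_2\lesssim\delta^2/R$, so the total is $\lesssim\delta^2N/R$.

Finally, $m_1=\xi^2(p'-p_s)\cdot\tilde m(\xi;p_s,p')$, where $\tilde m$ and its parameter derivatives are $\lesssim\delta^2$. We separate variables in $\tilde m$ and apply Lemma~\ref{lem:occ}(c) on each interval, now with $\|\Psi'\|_2\lesssim\delta^2$. The remainders add up to $\lesssim\delta^2NR^{-(1-r)/2}$. For each term of the series, the stochastic integrals join into a single one, whose $L^2$ norm is $\lesssim\delta^2N^{-1/8}$ by \eqref{eq:tune}. All three contributions are negligible.
\end{proof}

When $p'=p_s$, we have $m_1=0$. The same expansion, which does not use the lower frequency cutoff, then shows that
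\begin{equation}\label{eq:mean}
\E[\Theta_s(h;p_s)\mid\F_s]\lesssim\delta^{3/2}.
\end{equation}

\begin{lemma}\label{lem:low}
The first term of \eqref{eq:est} equals $F(g_0)+\int_0^{1-2\ell}D_s(g_0)\,ds$ plus a negligible variable.
\end{lemma}

\begin{proof}
We compare both sides with $L_n=n^{-1}\sum_ig_0'(Y_{i^-})(Z_i-1)$.

\emph{Step 1.} This is a quantitative form of the argument in \cite{JR}. Consider a block of $M$ returns that starts at $s$ and has length $u=M/n\asymp n^{-3/5}$. By Lemma~\ref{lem:ret}, its realized variance divided by $V_s$ equals $1+w+O_s(\delta^2n^{-\kappa})$, where $w=M^{-1}\sum(Z_i-1+Z_iS_{i^-})$. The conditional mean of $|w|^3+|w|/M$ is $\lesssim n^{-3/5}$. By Taylor's formula, \eqref{eq:bern} and $|\bar Y|\le\log n$, the expression in braces in \eqref{eq:est} is
\[
g_0(y)+g_0'(y)w+(g_0''-g_0')(y)(w^2/2-1/M)+O_s(R^3\delta^2n^{-\kappa}).
\]
The average of $g_0(Y)$ over the block is $g_0(y)+g_0'(y)u^{-1}\int S_v\,dv+O_s(R^2u)$. The difference is $g_0'(y)M^{-1}\sum(Z_i-1)$ plus the above remainders plus
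\[
g_0'(y)\Big(M^{-1}\sum Z_iS_{i^-}-u^{-1}\!\int S_v\,dv\Big)+(g_0''-g_0')(y)(w^2/2-1/M).
\]
The symmetry $B\mapsto-B$ gives $\E[w^2\mid\F_s]=2/M+O(u)$. So the last display has conditional mean $\lesssim R^2u$ and $L^2$ norm $\lesssim R^2/M$. Its weighted sum over the blocks is $\lesssim R^2(u+\sqrt u/M)$ in $L^1$, which is negligible. Replacing $g_0'(y)$ by $g_0'(Y_{i^-})$ in the main term costs $\lesssim R^2(u/n)^{1/2}$. Thus the first term of \eqref{eq:est} is $F(g_0)+L_n$ plus a negligible variable.

\emph{Step 2.} By Taylor's formula and \eqref{eq:Sc}, $D_s(g_0)$ equals
\[
g_0'(Y_s)\Big\{\sum_ik_i(Z_i-1)-\int H(u-t)\,\eta_s^\perp\cdot dB_u\Big\}
\]
plus a centered term of $L^2$ norm $\lesssim R^2\delta^2$. The integral of that term is negligible by \eqref{eq:win}.

Integrate the main term over $s$ and exchange the order of integration. The resulting coefficients of $Z_i-1$ and $dB_u$ are adapted. For a fixed parameter, $\int k_i\,ds=1/n$ and $\int H(u-t)\,ds=0$. Also $(Y,\eta)$ varies by $\lesssim\delta$ in $L^2$ over a window. At distance more than $2\ell$ from the ends of $[0,1]$, the coefficients therefore differ from $g_0'(Y_{i^-})/n$ and $0$ by $\lesssim R^2\delta/n$ and $\lesssim R^2\delta^3$ in $L^2$, respectively. Near the ends they are $\lesssim R/n$ and $\lesssim R\delta^2$. By orthogonality, the total differs from $L_n$ by $\lesssim R^2\delta^3$ in $L^2$.
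\end{proof}

Write $D_s=D_s(h)$. For $2\ell\le s\le1-2\ell$, let
\[
w_s=2\,\E\Big[D_s\int_{s-2\ell}^sD_{s'}\,ds'\Bigm|\F_{s-2\ell}\Big],
\]
and let $w_s=0$ otherwise. Then $w_s\lesssim\delta^3$ and $\E\int|w_s|\,ds\lesssim\delta^4$.

\begin{lemma}\label{lem:var}
{\rm(a)} Uniformly in $u\le1$, $\E\big|\int_0^u\{w_s-\nu_h(Y_s,p_s)\}\,ds\big|=o(\delta^4)$.

\noindent{\rm(b)} $\E[D_s(B_{s+2\ell}-B_s)\mid\F_s]\lesssim\delta^3U(Y_s)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We freeze the coefficients at $s_0=s-2\ell$. For $s'\in[s_0,s]$, let $\Theta_{s'}^\circ$ be $\Theta_{s'}(h;p_{s'})$ with $\eta_{s'}$ replaced by $\eta_{s_0}$ throughout, and with $Y_{s'}$ replaced by $y^\circ=Y_{s_0}+\eta_{s_0}\cdot(B_{s'}-B_{s_0})$. Given $\F_{s'}$, the $L^2$ norm of $\Theta_{s'}(h;p_{s'})-\Theta^\circ_{s'}$ is $\lesssim\delta^{1/2}$. By \eqref{eq:env}, it is also
\[
\lesssim(|Y_{s'}-y^\circ|+\delta|\eta_{s'}-\eta_{s_0}|)\,(1+|y^\circ-Y_{s_0}|/\delta)\,U(Y_{s_0}).
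\]
Given $\F_{s_0}$, the first factor has mean $\lesssim\delta^2$. The second is $\lesssim1$ outside an event whose probability is smaller than any power of $n$. Multiplying the two bounds and using \eqref{eq:mean}, we get
\[
\E|D_{s'}-\Theta_{s'}^\circ|^2\lesssim\delta^{5/2}\{1+\E U(Y_{s_0})\}.
\]
By the Cauchy--Schwarz inequality, replacing $D$ by $\Theta^\circ$ in $w_s$ costs $\lesssim\delta^{17/4}$ in $L^1(ds\otimes\PP)$.

\emph{Step 2.} Given $\F_{s_0}$, the product $\Theta_s^\circ\Theta_{s'}^\circ$ is a function of four sums of $\lesssim\delta^{-2}$ independent terms, each of size $\lesssim\delta^2$. By \eqref{eq:env}, its third derivatives at a point $z$ are $\lesssim\delta^{-1}(1+|z|/\delta)^KU(Y_{s_0})^2$. By Lindeberg's method, we may replace $(Z_i-1)$ by i.i.d.\ $N(0,2)$ variables independent of $B$, at a cost $\lesssim\delta^3U(Y_{s_0})^2$ in the conditional mean. Passing to the continuous form \eqref{eq:Sc} has the same cost. The total cost in $w_s$ is $\lesssim\delta^5U(Y_{s_0})^2$.

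We arrive at a Gaussian model with constant $\eta$. With the time origin at $s_0$, the increments of $Y$ and of its estimate are $S_u=\eta\cdot B_u$ and $\bar S_u=S_u-\varepsilon_u$, where
\[
\varepsilon_u=\int H(v-u)\,\eta^\perp\cdot dB_v-\sqrt{2/n}\int G(v-u)\,dB'_v
\]
and $B'$ is an independent Brownian motion. Thus $w_s$ may be replaced by $w(Y_{s_0},p_{s_0})$, where
\begin{equation}\label{eq:bil}
w(y,p)=\frac1{4\pi^2}\iint(h')^\wedge(\xi)\,\overline{(h')^\wedge(\xi')}\,e^{i(\xi-\xi')y}\,\mathcal W(\xi,\xi')\,d\xi\,d\xi',
\end{equation}
with
\[
\mathcal W(\xi,\xi')=2\int_0^{2\ell}\E\big[d_{3\ell}(\xi)\overline{d_{3\ell-x}(\xi')}\big]dx,\qquad
d_u(\xi)=\frac{e^{-\vs^2\xi^2/2}e^{i\xi\bar S_u}-e^{i\xi S_u}}{i\xi}.
\]
For $|\xi|\lesssim1/\delta$, the $L^2$ norms of $d_u$ and of its derivatives in $p$ are $\lesssim\delta$, and that of $\partial_\xi d_u$ is $\lesssim\delta^2$. Hence $\mathcal W$ and its derivatives in $p$ are $\lesssim\delta^4$, and $\partial_{\xi'}\mathcal W\lesssim\delta^5$.

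\emph{Step 3.} We compute $\mathcal W$ on the diagonal. For $x\ge0$, direct integration using $2/n=\gamma^2/\lambda^2$ gives
\begin{gather*}
\Cov(\varepsilon_u,\varepsilon_{u+x})=\vs^2e^{-\lambda x},\\
\Cov(\varepsilon_{u+x},S_{u+x}-S_u)=-\Cov(\varepsilon_u,S_{u+x}-S_u)=\vs^2(1-e^{-\lambda x}).
\end{gather*}
It follows that the three quantities
\[
\Var(\bar S_{u+x}-\bar S_u)+2\vs^2,\qquad \Var(\bar S_{u+x}-S_u)+\vs^2,\qquad \Var(S_{u+x}-\bar S_u)+\vs^2
\]
all equal $cx+2\vs^2e^{-\lambda x}$. Therefore
\[
\xi^2\,\E\big[d_{u+x}(\xi)\overline{d_u(\xi)}\big]=e^{-cx\xi^2/2}\{1-\exp(-\vs^2\xi^2e^{-\lambda x})\}.
\]
Integrating over $x$ gives $\mathcal W(\xi,\xi)=(2/n)\,\omega_p(\vs^2\xi^2)$, up to an omitted kernel tail.

The function $\nu_h$ also has the form \eqref{eq:bil}, with kernel $(2/n)\{\omega_p(\vs^2\xi^2)\omega_p(\vs^2\xi'^2)\}^{1/2}$. This kernel satisfies the same bounds as $\mathcal W$ and has the same diagonal. By the Cauchy--Schwarz inequality, the Fourier transform of $w-\nu_h$ is $\lesssim\delta^4$ together with its derivatives in $p$, and it is $\lesssim\delta^5R$ on $[-R,R]$. Lemma~\ref{lem:occ}(d) with $\rho=R$ bounds the time integral of $w-\nu_h$ by $\lesssim\delta^5R^2+\delta^4R^{-1/2}$. The time shift and the end points cost $\lesssim\delta^5$. This proves (a).

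\emph{Step 4.} For (b), the replacement in Step 2 costs $\lesssim\delta^3U(Y_s)$. In the Gaussian model, $\bar S_t$ and $S_t$ have the same covariance with $B_{s+2\ell}-B_s$, because $\int H=0$. Moreover, \eqref{eq:match} with $v=0$ gives $\E(h'*\varphi_\vs)(y+\bar S_t)=\E h'(y+S_t)$, where both increments are now measured from $s$. Gaussian integration by parts shows that the expectation in (b) vanishes in this model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
(a) By Lemmas~\ref{lem:mid} and~\ref{lem:low},
\begin{equation}\label{eq:dec}
\mathcal E_n=\int_0^{1-2\ell}D_s\,ds-F(g_2)+o_p(\delta^2).
\end{equation}
Since $D_s$ and $D_{s'}$ are orthogonal for $|s-s'|\ge2\ell$, the second moment of the integral is $\E\int w_s\,ds+o(\delta^4)$. It is at most $K\delta^4$ by Lemma~\ref{lem:var}(a), \eqref{eq:nu} and Lemma~\ref{lem:occ}(a). Lemma~\ref{lem:occ}(b) gives $\E|F(g_2)|\le K\|g_2\|_n\le K\delta^2$.

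(b) The first claim follows from \eqref{eq:nu} and Lemma~\ref{lem:occ}(a). The function $\nu_g(\cdot,p)*\varphi_{1/R}$ and its derivative in $y$ are bounded by $KR^2\delta^4$. By \eqref{eq:exp}, $|\wh Y_s-Y_s|\wedge1=O_s(\delta)$. So we may replace $\wh Y_s$ by $Y_s$ in $\wh\Sigma_n$, and extend the integral to $[0,1]$. We then replace $\wh p_s$ by $p_s$ using \eqref{eq:nu} and \eqref{eq:tune}, and remove the convolution using \eqref{eq:moll}.
\end{proof}

\subsection{Proofs in Section~\ref{sec:lim}}

We keep the normalization $\|g\|_n=\delta^2$. Since $\|g_2\|_n^2\le2\|g\|_{n(\log n)^4}^2$, Assumption~\ref{B} gives $F(g_2)=o_p(\delta^2)$ and $\Sigma_n(g)-\Sigma_n(h)=o_p(\delta^4)$. Put
\[
\mathcal V_n(u)=\delta^{-4}\int_0^u\nu_h(Y_t,p_t)\,dt .
\]

Every subsequence has a further subsequence along which $\mathcal V_n(u)$ converges in $L^1$, for each $u$, to a continuous process $\mathcal V(u)$. Indeed, for fixed $\varepsilon$, the functions $\delta^{-4}\nu_h*\varphi_\varepsilon$ are bounded and Lipschitz in $(y,p)$, uniformly in $n$. The Arzel\`a--Ascoli theorem, a diagonal argument and \eqref{eq:moll} give the convergence. Iterating Lemma~\ref{lem:occ}(a) gives $\E|\mathcal V_n(u)-\mathcal V_n(u')|^4\le K|u-u'|^2$, and hence the continuity. It suffices to prove the limit statements along such a subsequence.

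\begin{proof}[Proof of Theorem~\ref{th:clt}]
Let $L=\lceil nN\ell\rceil/n$. Consider the points $t_j=t_0+jL$ in $[0,1]$, where $t_0<L$ is a grid point. Let $\mathcal Z$ be the set of times that are within $6\ell$ of some $t_j$ or outside the complete blocks $[t_{j-1},t_j]$. Averaging over $t_0$, we can choose it so that $\E\int_{\mathcal Z}U(Y_s)^2ds\lesssim1/N$. The variables
\[
\chi_j=\delta^{-2}\int_{t_{j-1}}^{t_j-2\ell}D_s\,ds
\]
are martingale differences for $(\F_{t_j})$. By \eqref{eq:win} and \eqref{eq:dec},
\begin{equation}\label{eq:sum}
\mathcal E_n/\delta^2=\sum_j\chi_j+o_p(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:lyap}
\sum_j\E\chi_j^4\le\delta^{-8}L^3\int\E D_s^4\,ds\lesssim N^3\delta\to0 .
\end{equation}

Expanding the square shows that $\E[\chi_j^2\mid\F_{t_{j-1}}]$ is the conditional mean of $\delta^{-4}\int_{t_{j-1}}^{t_j}w_s\,ds$, apart from boundary terms. By the choice of $t_0$, their sum is $\lesssim1/N$ in $L^1$. Removing the conditional means changes the sum by a martingale whose second moment is $\lesssim\delta^{-8}L\delta^3\,\E\int|w_s|\,ds\lesssim N\delta$. Lemma~\ref{lem:var}(a) now gives
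\begin{equation}\label{eq:cv}
\sum_{t_j\le u}\E[\chi_j^2\mid\F_{t_{j-1}}]\overset{\PP}{\longrightarrow}\mathcal V(u).
\end{equation}
By Lemma~\ref{lem:var}(b),
\[
\sum_j\E\big|\E[\chi_j(B_{t_j}-B_{t_{j-1}})\mid\F_{t_{j-1}}]\big|\lesssim\delta .
\]
Finally, $D_s$ is a centered function of $\F_s$-measurable variables and of later increments of $B$. It is therefore a stochastic integral with respect to $B$, and $\chi_j$ is conditionally orthogonal to every bounded martingale that is orthogonal to $B$.

These two orthogonality properties, together with \eqref{eq:lyap} and \eqref{eq:cv}, are the hypotheses of the stable limit theorem for martingale arrays \cite[Theorem 2.2.15]{JP}. It states that $\sum\chi_j$ converges stably to a variable that is $N(0,\mathcal V(1))$ given $\F$. Since $\Sigma_n/\delta^4\to\mathcal V(1)$ in probability, (a) follows. On a nondegenerate event $\mathcal V(1)>0$ almost surely, and (b) follows from Theorem~\ref{th:rate}(b).
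\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eff}]
\emph{Step 1.} We reduce to a reference model. Fix $C>0$. Modify $\bar\eta$ outside $[-C,C]$ so that it is smooth, positive and constant near $\pm\infty$. Let $\Upsilon$ solve $\Upsilon'=\bar\eta\circ\Upsilon$ with $\Upsilon(0)=Y_0$. Under a reference measure $\PP^\circ$, let $\beta$ and $W'$ be independent Brownian motions, and set
\[
Y=\Upsilon(\beta),\quad W=\varrho\beta+\bar\varrho W',\quad W^\perp=\bar\varrho\beta-\varrho W',\quad X=X_0+\int\sigma\,dW .
\]
This model satisfies Assumption SA. By Girsanov's theorem, the true law of $(X,Y)$, restricted to $\{\sup|Y|<C\}$, has a density with respect to its law under $\PP^\circ$.

Let $\HH_n$ be generated by $\mathcal X_n$ and the variables $Y_{t_j}$. We will show the following under $\PP^\circ$:
\begin{equation}\label{eq:bvm}
\text{the conditional law of $\mathcal E_n/\delta^2$ given $\HH_n$ converges weakly, in probability, to $N(0,\mathcal V(1))$.}
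\end{equation}
This implies (a) and (b). To see this, replace $\Sigma_n$ by the $\mathcal X_n$-measurable variable $\wh\Sigma_n$. The event in (b) then says that $\mathcal E_n$ lies in an $\HH_n$-measurable interval of length $2x\wh\Sigma_n^{1/2}$. On $\{\mathcal V(1)>0\}$, its conditional probability is at most $2\Phi(x)-1+o_p(1)$. Similarly, the conditional probability of $\{\mathcal E_n\le x\wh\Sigma_n^{1/2}\}$ tends to $\Phi(x)$ there. Let $\zeta$ be the above density multiplied by $1_E$; it vanishes outside $\{\mathcal V(1)>0\}$. The paths are continuous and $L\to0$, so $\E^\circ[\zeta\mid\HH_n]\to\zeta$ in $L^1$. Integrating against $\zeta$ and letting $C\to\infty$ gives (a) and (b). In Steps 2 to 4 we work under $\PP^\circ$ and omit the superscript.

\emph{Step 2.} By the Markov property, the pieces of $(X,Y)$ on different blocks are independent given $\HH_n$. The conditional law of each piece depends only on the $\sigma$-field $\HH^j$ generated by its end points and its returns. The variable $\chi_j$ is a function of the $j$th piece. So the $\chi_j$ are conditionally independent, and their conditional means $\E[\chi_j\mid\HH^j]$ are martingale differences for $(\F_{t_j})$. We claim that
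\begin{equation}\label{eq:key}
\|\E[D_s\mid\HH^j]\|_2\le KN^K\delta^{3/2},\qquad t_{j-1}\le s\le t_j-2\ell .
\end{equation}
If so, then $\sum_j\|\E[\chi_j\mid\HH^j]\|_2^2\le KN^K\delta$. Thus both the sum of the conditional means and the sum of their squares tend to zero. By \eqref{eq:lyap}, the sum $\sum\E[\chi_j^2\mid\HH_n]$ differs from $\sum\chi_j^2$, and hence from the sum in \eqref{eq:cv}, by $o_p(1)$. Lyapunov's theorem, applied conditionally on $\HH_n$, and \eqref{eq:sum} give \eqref{eq:bvm}.

\emph{Step 3.} To prove \eqref{eq:key}, shift the block to $[0,L]$ and write $\HH=\HH^j$. In this step and the next, $y$ is the value of $Y$ at the start of the block, $\eta=\bar\eta(y)$, and all kernels and parameters are computed at $p=(\varrho\eta,\bar\varrho\eta)$. The notation $O(x)$ means that every $L^q$ norm is at most $K_qN^{K}x$. With $t=s+\ell$, define the $\HH$-measurable variable
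\[
Y^\circ=y+\sum k_i\{e^{-y}n(\Delta_iX)^2-1\}+\alpha e^{-y/2}\sum l_i\Delta_iX .
\]
The coefficients vary by $O(\delta)$ over the block. Hence $Y^\circ=Y_s+\wh S+O(\delta^2)$ and $Y_t=Y_s+S_t+O(\delta^2)$. By \eqref{eq:Sc}, \eqref{eq:mean} and $\|h'\|_\infty\lesssim\delta^{-1/2}$,
\begin{align}
D_s&=(h*\varphi_\vs)(Y^\circ)-h(Y_t)+O(\delta^{3/2}),\label{eq:Dapp}\\
Y_t-Y^\circ&=\gamma\sum l_i\Delta_iW^\perp-\sum k_i(Z_i-1)+O(\delta^2).\label{eq:eapp}
\end{align}

Given $\beta$, the returns are independent $N(m_i,v_i)$ variables, with $m_i=\varrho\int_{I_i}\sigma\,d\beta$ and $v_i=\bar\varrho^2\int_{I_i}\sigma^2du$. By It\^o's formula, $m_i$ is a smooth function of the path of $\beta$. Put $z_i=(\Delta_iX-m_i)/\sqrt{v_i}$.

Let $\psi$ be an $\HH$-measurable continuous function that vanishes at $0$ and $L$ and is linear with slope $\dot\psi_i$ on each $I_i$. Let $\partial_\psi$ be the derivative along $\beta\mapsto\beta+\varepsilon\psi$, with the returns held fixed. We integrate by parts in the interior grid values of $\beta$, holding the bridges between grid points fixed. For $f$ bounded with a bounded continuous derivative, this gives
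\begin{equation}\label{eq:ibp}
\E[f'(Y_t)\bar\eta(Y_t)\psi(t)\mid\HH]=\E[f(Y_t)\Lambda\mid\HH],
\end{equation}
where
\[
\Lambda=\sum_i\Big\{\dot\psi_i\Delta_i\beta-z_i\frac{\partial_\psi m_i}{\sqrt{v_i}}-(z_i^2-1)\frac{\partial_\psi v_i}{2v_i}\Big\}.
\]

Suppose that $\psi=O(1)$ and $\dot\psi_i=O(\delta^{-2})$. Write $\psi_i=\psi(i^-)$ and $\eta_i=\bar\eta(Y_{i^-})$. Up to errors $O(\delta^2)$,
\[
z_i=\sqrt n\,\Delta_iW',\qquad
\frac{\partial_\psi m_i}{\sqrt{v_i}}=\frac\varrho{\bar\varrho}\Big(\frac{\dot\psi_i}{\sqrt n}+\frac{\eta_i\psi_i}2\sqrt n\,\Delta_i\beta\Big),\qquad
\frac{\partial_\psi v_i}{2v_i}=\frac{\eta_i\psi_i}2 .
\]
There are $O(\delta^{-2})$ terms, and $W'=\bar\varrho W-\varrho W^\perp$. Therefore
\begin{equation}\label{eq:score}
\Lambda=\frac1{\bar\varrho}\sum\dot\psi_i\Delta_iW^\perp-\frac12\sum\eta_i\psi_i\Big\{Z_i-1-\frac\varrho{\bar\varrho}\,n\Delta_iW\Delta_iW^\perp\Big\}+O(1).
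\end{equation}

\emph{Step 4.} We choose $\psi$ so that $\Lambda$ is proportional to \eqref{eq:eapp}. Take $\psi=\psi^1+\psi^2-\psi^3$. The function $\psi^1$ interpolates $e^{-\lambda|u-t|}1_{\{|u-t|\le\ell/2\}}$ at the grid points. The function $\psi^2$ starts at zero and has increments $-\frac12\varrho\eta e^{-y/2}\psi_i^1\Delta_iX$. Finally, $\psi^3(u)=\psi^2(L)u/L$. Then $\psi^2$ and $\psi^3$ are $O(\delta)$, and $\psi(t)=1+O(\delta)$.

The purpose of $\psi^2$ is to remove the product term that leverage creates in \eqref{eq:score}. Its contribution to the first sum cancels the product term of $\psi^1$. What is left is a martingale sum of $O(\delta^{-2})$ terms of size $O(\delta)$, plus as many terms of size $O(\delta^2)$, and is thus $O(1)$. The martingale bound also applies to the contribution of $\psi^2$ to the second sum, since $\psi_i^2$ is $\F_{i^-}$-measurable, and to the replacement of $\eta_i$ by $\eta$. The contribution of $\psi^3$ is $\psi^2(L)$ times a variable of size $O(\delta^{-1})$. Hence
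\[
\Lambda=\frac1{\bar\varrho}\sum\dot\psi_i^1\Delta_iW^\perp-\frac\eta2\sum\psi_i^1(Z_i-1)+O(1).
\]
We have $\dot\psi_i^1=2\lambda l_i$, $k_i=\lambda\psi_i^1/(2n)+O(\delta^4)$, $\gamma=\bar\varrho\eta$ and $\lambda^2=n\gamma^2/2$. Comparison with \eqref{eq:eapp} gives
\[
Y_t-Y^\circ=\frac{\gamma\bar\varrho}{2\lambda}\Lambda+O(\delta^2),\qquad
\frac{\gamma\bar\varrho}{2\lambda}\,\bar\eta(Y_t)\psi(t)=\vs^2+O(\delta^3).
\]
By \eqref{eq:ibp},
\[
\big|\E[\vs^2f'(Y_t)-(Y_t-Y^\circ)f(Y_t)\mid\HH]\big|\le\|f\|_\infty O(\delta^2)+\|f'\|_\infty O(\delta^3).
\]
The $O$ terms do not depend on $f$, so $f$ may be $\HH$-measurable. Stein's equation
\[
\vs^2f'(x)-(x-Y^\circ)f(x)=h(x)-(h*\varphi_\vs)(Y^\circ)
\]
has a solution with $\|f\|_\infty\le2\|h'\|_\infty$ and $\|f'\|_\infty\le\|h'\|_\infty/\vs$; see \cite[Lemma 2.4]{CGS}. Thus $\E[h(Y_t)\mid\HH]-(h*\varphi_\vs)(Y^\circ)=O(\delta^{3/2})$. With \eqref{eq:Dapp}, this proves \eqref{eq:key}, and hence (a) and (b).

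\emph{Step 5.} We prove (c). Let $m_*(\xi)=(n+\xi^4)^{-1/2}$ and $f=\Op(m_*)g'$, so that $\|f\|_2=\|g\|_n$. We have $|m_*'|\le Km_*$ and $m_*(\xi)\le K(1+|\xi-\xi'|)^2m_*(\xi')$. The second bound shows that multiplication of $g'$ by a fixed function in $C_c^\infty$ is bounded for the norm \eqref{eq:norm}, uniformly in $n$. Since $g'$ has compact support, the two bounds give $\|yf(y)\|_2\le K\|f\|_2$. So a fixed compact interval $I$ carries at least half of $\|f\|_2^2$. Let $I'=I+[-1,1]$.

We can write $\nu_g(\cdot,p)=\{\Op(m_p(\delta\xi))f\}^2$, where $m_p(x)=\{2(1+x^4)\omega_p(\gamma x^2/\sqrt2)\}^{1/2}$. Locally uniformly in $p$, this symbol is bounded above and below and has bounded derivatives. Let $p(y)=\bar\eta(y)(\varrho,\bar\varrho)$. Choose finitely many smooth functions $\phi_k$ supported in $I'$, with $\sum\phi_k^2\le1$ and equality on $I$, such that $p(y)$ varies by at most $\iota$ on each support.

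Freezing $p$ on each support changes $\{\sum_k\int\phi_k^2\,\nu_g(y,p(y))\,dy\}^{1/2}$ by at most $K\iota\|f\|_2$, by \eqref{eq:nu} and its proof. The commutator of $\phi_k$ and $\Op(m_p(\delta\xi))$ has norm $O(\delta)$ on $L^2$. For small $\iota$ and large $n$, it follows that
\[
\int_{I'}\nu_g(y,p(y))\,dy\ge\kappa\|g\|_n^2 .
\]
The occupation density of $Y$ is continuous. By the Ray--Knight theorem \cite{RY} and Step 1, it is positive in the interior of the range of $Y$. The event that this interior contains $I'$ has positive probability, and by the occupation formula it is nondegenerate. The last assertion of (c) follows from (b).
\end{proof}

\subsection{Proofs in Section~\ref{sec:app}}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
(a) We may assume that $g'\ne0$. Then $\sqrt n\|g\|_n\to\|g'\|_2>0$, so Assumption~\ref{B} holds. The symbol $\omega_p(\vs^2\xi^2)^{1/2}-1$ and its derivatives in $p$ tend to zero boundedly. Separation of variables and Lemma~\ref{lem:occ}(a) give $n\Sigma_n(g)\to2\int_0^1g'(Y_t)^2dt$ in probability. Now apply Theorem~\ref{th:clt}(a).

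(b) Only necessity remains. We have $|(g')^\wedge(\xi)|\le K(1+|\xi|)$, so $\|g\|_n\le Kn^{-1/8}$. Suppose that $\|g\|_{n(\log n)^4}\ge\kappa\|g\|_n$ for all large $n$. Iterating would give $\|g\|_n\ge n^{-o(1)}$ along a sequence, which is impossible. So Assumption~\ref{B} holds along a subsequence. By Theorem~\ref{th:eff}(c), no estimator has error $o_p(\|g\|_n)$ along it. If $g'\notin L^2$, then $\sqrt n\|g\|_n\to\infty$ by monotone convergence, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:occ}]
Here $|(g^{[k]\prime})^\wedge(\xi)|=|\xi|^k$. Thus $\|g^{[k]}\|_n^2$ is a constant multiple of $\delta^{3-2k}$, and Assumption~\ref{B} holds. By scaling,
\[
\delta^{2k-3}\nu_{g^{[k]}}(y,p)=\delta^{-1}f_p\big((y-y_0)/\delta\big)
\]
for a fixed integrable function $f_p$. Plancherel's identity gives $\int f_p=C_k(p)$. The Fourier transform of the difference between this function and $C_k(p)g^{[1]}$ is bounded together with its derivatives in $p$, and it tends to zero locally uniformly. By Lemma~\ref{lem:occ}(d), with $\rho\to\infty$ slowly, $\delta^{2k-3}\Sigma_n(g^{[k]})$ converges in probability to the stated variance. Since $C_k(p_t)$ is bounded below along each path, this variance is positive on $\{F(g^{[1]})>0\}$. Theorems~\ref{th:clt} and~\ref{th:eff} complete the proof.
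\end{proof}

\end{document}
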